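\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{hanlon}{Hanlon conjecture}
\newtheorem*{lagrange}{Lagrange lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand\la{\lambda}
\newcommand\al{\alpha}
\newcommand\ep{\varepsilon}
\newcommand\cM{\mathcal{M}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{Hanlon's conjecture on Jack characters\\
for permutations of small support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Hanlon conjectured in 1988 that Young's formula for the characters of the symmetric group extends to Jack polynomials, each term being multiplied by a power of $\al$. We prove this for every partition of $n$ and every conjugacy class moving at most $n^{\delta}$ points, where $\delta>0$ is an absolute constant.
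\end{abstract}

\section{Introduction}

In~\cite{La1} Lassalle computed the normalized character of $S_n$ attached to an arbitrary partition $\la$, at a class $\mu=(\rho,1^{n-|\rho|})$, as a function of the contents of $\la$. Up to a simple factor this character is the value at $\al=1$ of the Jack character $\theta^\la_\mu(\al)$, the coefficient of the power sum $p_\mu$ in the Jack polynomial $J_\la$. The conjectures which led to~\cite{La1} had been stated for general $\al$ in~\cite{La2}.

An older question about Jack characters is due to Hanlon~\cite{Ha}. By Young's theory, $\theta^\la_\mu(1)$ counts with signs the pairs formed by a row permutation and a column permutation of $\la$ whose product has cycle-type $\mu$. Hanlon conjectured that $\theta^\la_\mu(\al)$ is obtained by multiplying each of these signs by a suitable power of $\al$. He verified this in special cases, which include the hooks.

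Other expansions have been found since then. Haglund and Wilson~\cite{HW} gave one whose weights are products of hook lengths. Ben Dali and Do\l\k{e}ga~\cite{BD} gave one in terms of maps on non-oriented surfaces, and deduced a positivity conjecture of Lassalle. They describe it as a non-bijective version of Hanlon's conjecture, because a cell of $\la$ may be used many times. Ben Dali~\cite{Be} proposed a non-oriented formula without such repetitions, and proved it for two columns. He also pointed out the main obstacle. When $\al=1$, the terms with a repeated cell are removed by an involution of F\'eray and \'Sniady~\cite{FS}, but it is hard to make an involution compatible with weights depending on $\al$.

We prove Hanlon's conjecture, in its original form, for \emph{all} partitions $\la$ of $n$ and all classes with $|\rho|\le n^\delta$ (Theorem~\ref{main}). In particular, for any given $\rho$ it holds with at most finitely many exceptions $\la$. We do not prove it for classes of larger support.

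Two features of the result should be noted. First, no hypothesis is made on the shape of $\la$, which may be balanced, thin, or close to a hook. Second, the conjecture amounts to an upper bound for the sum of the absolute values of the coefficients of $\theta^\la_\mu(\al)$, and we show that in our range this bound is asymptotically an equality. It is therefore out of reach of any estimate which loses a constant factor.

The method is as follows. We write $\theta^\la_\mu$ as a sum of signed powers of $\al$ over oriented maps, with repeated cells allowed. For these weights the F\'eray--\'Sniady involution fails only when one component of the map contains both a repeated cell and a circuit of cells. We then show that circuits of cells also produce terms \emph{without} repetition which cancel in pairs, and that these pairs outnumber the failures. Their exponents are at our disposal, and we use them to absorb the error.

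\section{Notations}

Our reference for symmetric functions and Jack polynomials is~\cite{Ma}.

\subsection{Jack characters}

Let $\la$ be a partition of $n$, viewed as the set of its cells $(i,j)$, $1\le j\le \la_i$, and let $\la'$ be its conjugate. The monic and integral Jack polynomials are related by
\[J_\la=c_\la P^{(\al)}_\la=\sum_{|\mu|=n}\theta^\la_\mu\, p_\mu,
\qquad c_\la=\prod_{(i,j)\in\la}\big(\al(\la_i-j)+\la'_j-i+1\big).\]
Knop and Sahi~\cite{KS} proved that the coefficients of $J_\la$ in the augmented monomial functions lie in $\mathsf{N}[\al]$. Since these functions are integral combinations of power sums, we have $\theta^\la_\mu\in\mathsf{Z}[\al]$.

Let $X^\la_\mu$ be the set of pairs $(\sigma,\tau)$ of permutations of the cells of $\la$ such that $\sigma$ preserves each row, $\tau$ preserves each column, and $\sigma\tau$ has cycle-type $\mu$.

\begin{hanlon}
There is a function $f:X^\la_\mu\to\mathsf{N}$ such that
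\begin{equation}\label{H}
\theta^\la_\mu=\sum_{(\sigma,\tau)\in X^\la_\mu}\sgn(\tau)\,\al^{f(\sigma,\tau)}.
\end{equation}
\end{hanlon}

The case $\mu=(1^n)$ is trivial. From now on
\[\mu=(\rho,1^{n-s}),\qquad \rho=(\rho_1,\ldots,\rho_r),\qquad \rho_a\ge2,\qquad s=|\rho|\ge 2.\]
We fix $\pi\in S_s$ with cycles of lengths $\rho_1,\ldots,\rho_r$. Its centralizer has order $z_\rho$. For $I\subset\{1,\ldots,r\}$ we put $\rho_I=\sum_{a\in I}\rho_a$ and denote the complement by $I^c$.

\subsection{A lowering operator}

In $m$ variables, with $\Delta=\det[x_i^{m-j}]$, define
\[\Omega_m=\Delta^{-1}\det_{1\le i,j\le m}\Big[x_i^{m-j}\frac{\partial}{\partial x_i}+\al(m-j)\,x_i^{m-j-1}\Big].\]
Then $x_1\cdots x_m\,\Omega_m$ is a Sekiguchi--Debiard operator. It has the eigenvectors $P_\nu^{(1/\al)}$, $l(\nu)\le m$, with eigenvalues $\prod_{j=1}^m(\nu_j+\al(m-j))$, see~\cite[Sections VI.3, VI.4 and VI.10]{Ma}. Hence
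\[\Omega_m P_\nu^{(1/\al)}=\prod_{j=1}^m\big(\nu_j+\al(m-j)\big)\,P^{(1/\al)}_{(\nu_1-1,\ldots,\nu_m-1)},\]
the result being $0$ if $\nu_m=0$.

Given a symmetric power series $F$, restrict it to $\la_1$ variables and apply $\Omega_{\la_1}$. Restrict the result to $\la_2$ variables and apply $\Omega_{\la_2}$, and continue down to the last row. Let $\Phi_\la(F)$ be the constant term of the final series. The previous formula shows that $\Phi_\la(P_\nu^{(1/\al)})$ is $c_\la$ if $\nu=\la'$, and $0$ otherwise. We apply $\Phi_\la$ in the variables $x$ to the dual Cauchy identity
\[\sum_\nu P_\nu^{(\al)}(y)P_{\nu'}^{(1/\al)}(x)=\prod_{i,j}(1+x_iy_j)
=\sum_\nu(-1)^{|\nu|-l(\nu)}z_\nu^{-1}p_\nu(y)p_\nu(x).\]
Since $z_\mu=z_\rho\,(n-s)!$, this gives
\begin{equation}\label{Phi}
z_\rho\,\theta^\la_\mu=\sgn(\pi)\,\Phi_\la\big(p_\rho\, e^{p_1}\big).
\end{equation}

\subsection{Maps}

Let $G$ be the bipartite graph whose vertices are the rows and the columns of $\la$, and whose edges are the cells. We reserve the word ``cycle'' for permutations, and say ``circuit'' for graphs.

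A \emph{map} on a finite set $E$ is a triple $M=(\sigma,\tau,\psi)$, where $\sigma,\tau$ are permutations of $E$ and $\psi:E\to\la$ sends each cycle of $\sigma$ into a row and each cycle of $\tau$ into a column. The elements of $E$ are the edges of $M$. The cycles of $\sigma$, $\tau$ and $\sigma\tau$ are its black vertices, white vertices and faces. Thus $M$ is a bipartite multigraph with a cyclic order around each vertex, together with a homomorphism to $G$. A corner is a gap between consecutive edges around a vertex.

The \emph{rank} $\beta$ of a connected map is the number of edges outside a spanning tree. By Euler's formula there are at most $\beta+1$ faces. A connected map of rank $0$ is a \emph{tree}, and has one face.

We call $M$ \emph{injective} if $\psi$ is injective on $E$, and \emph{cyclic} if its image $\psi(E)$ contains a circuit of $G$. A tree which is injective and not cyclic is said to be \emph{embedded}. Equivalently, its vertices have distinct images.

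If $\gamma$ is a permutation of $E$ and $A\subset E$, we denote by $\gamma_A$ the permutation of $A$ obtained by erasing the other elements from the cycles of $\gamma$. Clearly
\begin{equation}\label{ind}
(\sigma\gamma)_A=\sigma\gamma_A\qquad\text{if $\sigma$ fixes all points outside $A$.}
\end{equation}
Let $E_i$ be the set of edges of $M$ lying in the rows $i,i+1,\ldots$, and let $M_i=(\sigma_{E_i},\tau_{E_i},\psi)$ be the map obtained by deleting the other edges. Let $\varphi_i(M)$ be the number of faces of $M_i$ which contain an edge of row $i$. We define the \emph{weight} and the \emph{sign} of $M$ by
\[w(M)=|E|-\sum_{i\ge1}\varphi_i(M),\qquad \ep(M)=\sgn(\tau).\]
The weight is nonnegative, and additive over connected components. For an embedded tree it is the number of edges minus the number of black vertices.

Let $\cM(I)$ be the set of maps whose faces are exactly the cycles of $\pi$ with index in $I$, and let $\cM=\cM(\{1,\ldots,r\})$. If $(\sigma,\tau)\in X^\la_\mu$, a cell fixed by $\sigma\tau$ is fixed by $\sigma$ and by $\tau$, because a row and a column share at most one cell. Therefore transport by $\psi$ is a $z_\rho$-to-one correspondence from the injective maps of $\cM$ onto $X^\la_\mu$. It preserves signs, and allows us to view $w$ as a function on $X^\la_\mu$.

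\section{Lagrange interpolation}

Our first task is to evaluate \eqref{Phi}. As in~\cite{La1}, the computation rests on an identity of interpolation theory, of which we only need the classical case.

\begin{lagrange}
For a set $B$ of $b$ indices and any integer $k\ge1$,
\[\sum_{i\in B}\frac{x_i^{k-1}}{\prod_{j\in B,\,j\ne i}(x_i-x_j)}=h_{k-b}(x_B),\]
where $h_{k-b}(x_B)$ is the complete symmetric function of the $x_i$, $i\in B$.
\end{lagrange}

For a permutation $\gamma$ we write $p_\gamma=\prod_c p_{|c|}$, the product being over its cycles.

\begin{lem}\label{onerow}
Let $\gamma$ be a permutation of $E$. For $A\subset E$ let $\varphi(A)$ be the number of cycles of $\gamma$ meeting $A$. With the convention $p_0=m$, we have
\[\Omega_m(p_\gamma e^{p_1})=e^{p_1}\sum_{A\subset E}\al^{|A|-\varphi(A)}\sum_{\sigma\in S_A}\sgn(\sigma)
\prod_{c\ \mathrm{cycle\ of}\ \sigma^{-1}\gamma}p_{|c\setminus A|}.\]
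\end{lem}

\begin{proof}
Attach an indeterminate $u_c$ to each cycle of $\gamma$. Put $V(x)=x+\sum_cu_cx^{|c|}$, $v_i=V'(x_i)$ and $F=\prod_ie^{V(x_i)}$. Then $p_\gamma e^{p_1}$ is the coefficient of $\prod_cu_c$ in $F$, and
\[F^{-1}\Omega_mF=\det\big(\diag(v_i)+\al D\big).\]
Here $D$ is the matrix of $d/dx$ on polynomials of degree less than $m$, the coordinates being the values at $x_1,\ldots,x_m$. With $P(x)=\prod_i(x-x_i)$, its entries are
\[D_{ij}=\frac{P'(x_i)}{P'(x_j)(x_i-x_j)}\quad(i\neq j),\qquad D_{ii}=\sum_{j\ne i}\frac1{x_i-x_j}.\]
After transposition and conjugation by a diagonal matrix, $D$ becomes the Laplacian matrix of the complete directed graph with weights $1/(x_i-x_j)$. By the matrix-tree theorem the determinant is a sum over rooted forests. Grouping the forests by the vertex sets of their trees, we get
\[\det\big(\diag(v_i)+\al D\big)=\sum\ \prod_B\Big(\al^{|B|-1}\sum_{i\in B}v_i\,\kappa(B,i)\Big).\]
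The sum is over set partitions of $\{1,\ldots,m\}$ with blocks $B$, and $\kappa(B,i)$ is the diagonal cofactor at $i$ of the matrix $D_B$ built in the same way from the variables $x_B$.

Let $b=|B|$. Since $D_B$ is nilpotent, its adjugate is $(-D_B)^{b-1}$. Differentiating a Lagrange basis polynomial $b-1$ times, we find
\[\kappa(B,i)=\frac{(-1)^{b-1}(b-1)!}{\prod_{j\in B,\,j\ne i}(x_i-x_j)}.\]
By the Lagrange lemma the factor attached to $B$ is then
\[\delta_{b,1}+(-\al)^{b-1}\sum_cu_c\,|c|\,(b-1)!\,h_{|c|-b}(x_B).\]

For $a\in A$, let $d(a)$ be the number of elements lying strictly between $a$ and $\gamma_A(a)$ on their cycle. We have
\[|c|\,(b-1)!\,h_{|c|-b}(x_B)=\sum_{A\subset c,\ |A|=b}\ \sum_{\iota}\ \prod_{a\in A}x_{\iota(a)}^{d(a)},\]
where $\iota$ runs over bijections from $A$ to $B$. Indeed, once the exponents are given, it remains to choose a cyclic order on $B$ and the position of one of its elements. Taking the coefficient of $\prod_cu_c$, we obtain
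\[\Omega_m(p_\gamma e^{p_1})=e^{p_1}\sum_{A\subset E}(-\al)^{|A|-\varphi(A)}\prod_{c\cap A=\emptyset}p_{|c|}\ \sum_\iota\prod_{a\in A}x_{\iota(a)}^{d(a)},\]
where $\iota$ now runs over injections from $A$ to $\{1,\ldots,m\}$. By inclusion-exclusion the last sum equals
\[\sum_{\xi\in S_A}\sgn(\xi)\prod_{c\ \mathrm{cycle\ of}\ \xi}p_{\sum_{a\in c}d(a)}.\]
We finish by substituting $\xi=\sigma^{-1}\gamma_A=(\sigma^{-1}\gamma)_A$, whose sign is $(-1)^{|A|-\varphi(A)}\sgn(\sigma)$.
\end{proof}

\begin{theorem}\label{formula}
For all $\la$ and $\rho$ we have
\[z_\rho\,\theta^\la_\mu=\sum_{M\in\cM}\ep(M)\,\al^{w(M)}.\]
\end{theorem}

\begin{remark}
For $\al=1$ this is the Stanley--F\'eray formula~\cite{Fe,FS}. The non-oriented formula of~\cite{BD} is also built one row at a time, with different operators.
\end{remark}

\begin{proof}
We compute \eqref{Phi} by using Lemma~\ref{onerow} once for each row, starting from $E_1=\{1,\ldots,s\}$ and $\pi_1=\pi$. At step $i$ we choose $A_i\subset E_i$ and $\sigma_i\in S_{A_i}$, and put
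\[E_{i+1}=E_i\setminus A_i,\qquad \pi_{i+1}=(\sigma_i^{-1}\pi_i)_{E_{i+1}}.\]
Each cycle of $\sigma_i^{-1}\pi_i$ contained in $A_i$ brings a factor $\la_i$. The final constant term vanishes unless the $A_i$ exhaust $E_1$.

Put $\sigma=\prod_i\sigma_i$ and $\tau=\sigma^{-1}\pi$. By \eqref{ind} and induction, $\pi_i=\sigma_{E_i}\tau_{E_i}$. Hence the cycles of $\sigma_i^{-1}\pi_i$ contained in $A_i$ correspond to the cycles of $\tau$ which meet $A_i$ but not $E_{i+1}$. If we send each $A_i$ to row $i$, the factor $\la_i$ is the number of columns available for such a cycle of $\tau$. We thus obtain a sum over $\cM$, in which the exponent of $\al$ is $\sum_i(|A_i|-\varphi_i(M))=w(M)$ and the sign is $\sgn(\pi)\sgn(\sigma)=\ep(M)$.
\end{proof}

\section{Cancellations}

Our second task is to remove the maps which are not injective. We call a connected map \emph{bad} if it is cyclic and not injective. Let $\mathcal{B}$ be the number of maps in $\cM$ having a bad component.

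Let $a_j^{\pm}$ be the number of injective maps in $\cM$ with weight $j$ and sign $\pm1$, and put
\[\mathcal{Y}=\sum_{j\ge0}\min(a_j^+,a_j^-).\]

\begin{theorem}\label{criterion}
If $\mathcal{B}\le\mathcal{Y}$, then \eqref{H} holds with a function $f$ which differs from $w$ on at most $2\mathcal{B}/z_\rho$ elements of $X^\la_\mu$.
\end{theorem}

\begin{proof}
Let $M=(\sigma,\tau,\psi)\in\cM$ be non-injective. Let $i$ be the largest index of a row containing a repeated cell. Let $\{x,y\}$ be the lexicographically first pair of edges of that row with the same cell, say $(i,c)$. Following~\cite{FS} we put
\[M'=\big(\sigma\,(xy),\ (xy)\,\tau,\ \psi\big).\]
This defines a sign-reversing involution on the non-injective maps of $\cM$. In each orbit exactly one map has $x$ and $y$ at the same black vertex. Suppose that it is $M$, so that $x$ and $y$ belong to the same component of $M$.

We claim that $w(M)=w(M')$ if this component is not cyclic. The other components being unchanged, we may discard them. For $j\le i$ the maps $M_j$ and $M'_j$ have the same faces, by \eqref{ind}.

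For $j>i$ the function $\psi$ is injective on $E_j$, and identifies $E_j$ with a forest in $G$. Let $H$ be the set of edges of $E_j$ whose row is joined to row $j$, in this forest, by a path avoiding column $c$. It contains every edge of row $j$, and at most one edge of column $c$. Let $H_0$ be $H$ with that edge removed, if there is one. Within $E_j$, the set $H$ is a union of rows and $H_0$ is a union of columns. Now $\sigma$ has been changed only in row $i$, and $\tau$ only in column $c$. So the face permutations of $M_j$ and $M'_j$ agree on $H_0$, and send $H_0$ into $H$. The permutations which they induce on $H$ agree at all points but at most one, hence everywhere. This gives $\varphi_j(M)=\varphi_j(M')$, and proves the claim.

Thus at most $\mathcal{B}$ orbits contribute to Theorem~\ref{formula}, each by a binomial $\al^k-\al^l$. The polynomial
\[R(\al)=\theta^\la_\mu-\sum_{(\sigma,\tau)\in X^\la_\mu}\sgn(\tau)\,\al^{w(\sigma,\tau)}\]
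therefore vanishes at $1$, and the absolute values of its coefficients add up to at most $2\mathcal{B}/z_\rho$. These coefficients are integers, so $R$ is a sum of at most $\mathcal{B}/z_\rho$ binomials $\al^k-\al^l$.

On the other hand $X^\la_\mu$ contains $\mathcal{Y}/z_\rho$ disjoint pairs of elements with equal weights and opposite signs. Assign one such pair to each binomial $\al^k-\al^l$. Set $f=k$ on its positive element and $f=l$ on its negative element, and set $f=w$ elsewhere. Then \eqref{H} holds.
\end{proof}

\section{Enumeration of trees}

Our third task is to bound $\mathcal{B}$, uniformly in the shape of $\la$. We put
\[N=n^{1/4}.\]
The letter $C$ denotes an absolute constant, which may change from line to line. We write $a\lesssim b$ for $a\le s^Cb$, and $\eta$ for a quantity of the form $s^C/N$. Since $s\ge2$, these notations absorb numerical factors. \emph{In the rest of the paper we assume $n\ge s^K$, with $K$ a sufficiently large absolute constant.} This makes each of the finitely many quantities $\eta$ below as small as we need.

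\subsection{Moments}

For a vertex $v$ of $G$, let $g_k(v)$ be the number of rooted plane trees with $k$ edges, equipped with a homomorphism to $G$ sending the root to $v$. We have $g_0(v)=1$, and $g_1(v)$ is the degree of $v$. Since the rows of $\la$ have nested neighbourhoods, $g_k(v)$ does not decrease when a row $v$ is replaced by an earlier row. The same is true for columns.

For $k\ge1$ put
\[t_k=\sum_{v\ \mathrm{row}}g_k(v)=\sum_{v\ \mathrm{column}}g_k(v),\qquad T(I)=\prod_{a\in I}t_{\rho_a}.\]
Both sums count trees with a marked edge. Hence $T(I)$ is the number of forests in $\cM(I)$.

\begin{lem}\label{moments}
There is a number $L$ such that each sequence $g_k(v)$, $k\ge 0$, is the moment sequence of a probability measure on $[0,L]$, and such that for $k\ge1$
\[L^k\le2(k+1)^4\,t_k,\qquad Nt_k\le t_{k+1}\le Lt_k.\]
\end{lem}

\begin{proof}
Consider the infinite forest whose vertices are the finite walks in $G$, each walk being joined to its extensions by one step. Its adjacency operator $Z$ is bounded and self-adjoint on $\ell^2$. Closed paths based at the trivial walk $v$ are the contours of trees rooted at $v$. Hence $g_k(v)=\langle Z^{2k}\delta_v,\delta_v\rangle$, and the spectral theorem gives the first assertion with $L=\|Z\|^2$.

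To bound $L$ we adapt the proof of Haagerup's inequality~\cite{Hg}; a comparison of the same kind is used in~\cite{BC}. For a walk $\omega$ of length $q$ starting at $v$, put $c(\omega)=\langle Z^k\delta_v,\delta_\omega\rangle$. This is the number of ways to root a tree at each of the $q+1$ successive vertices of $\omega$, with $(k-q)/2$ edges in all. We have
\[\sum_\omega c(\omega)^2=\sum_vg_k(v)=2t_k.\]
A path of length $k$ in the forest goes from a walk $u\omega_1$ to a walk $u\omega_2$, where $u$ is the shortest walk which it visits. For given $u,\omega_1,\omega_2$, the same decomposition into trees shows that there are $c(\bar\omega_1\omega_2)$ such paths, the bar denoting reversal. Sorting by the lengths $p,q$ of $\omega_1,\omega_2$, we write $Z^k$ as a sum of at most $(k+1)^2$ operators. Each is an orthogonal direct sum, over $u$, of matrices $[c(\bar\omega_1\omega_2)]$ with Hilbert--Schmidt norm at most $\sqrt{2t_k}$. Therefore $L^{k/2}\le(k+1)^2\sqrt{2t_k}$.

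Finally, being a moment sequence on $[0,L]$, the sequence $t_k$ is log-convex and satisfies $t_{k+1}\le Lt_k$. It remains to note that
\[\frac{t_2}{t_1}=\frac1n\Big(\sum_i\la_i^2+\sum_j{\la'_j}^2\Big)\ge\frac{\la_1^2}{n}+\frac n{\la_1}\ge n^{1/3}.\qedhere\]
\end{proof}

By Jensen's inequality, $g_a(v)\le g_k(v)^{a/k}$ for $0\le a\le k$, $k\ge 1$. It follows that
\begin{equation}\label{holder}
g_{a_1}(v_1)\cdots g_{a_q}(v_q)\le\max_l\, g_{a_1+\cdots+a_q}(v_l).
\end{equation}

\subsection{Folding}

\begin{lem}\label{fold}
To each non-injective rooted tree with $k$ edges one can associate a rooted tree with $k-1$ edges, having the same image and the same image of the root, so that no tree is obtained more than $4k^3$ times.
\end{lem}

\begin{proof}
Take two edges $e,e'$ with the same cell, $e$ not being a descendant of $e'$. Delete $e'$, and graft the subtree which hung from it at the endpoint of $e$ of the appropriate colour. To reverse the operation, it is enough to know the position and the size of the grafted subtree, and the former position of $e'$.
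\end{proof}

\begin{lem}\label{forests}
For any $J\subset\{1,\ldots,r\}$ we have $|\cM(J)|\le(1+\eta)T(J)$. Given any set of at most $2s$ cells, at least $(1-\eta)T(J)$ forests in $\cM(J)$ are injective and avoid these cells.
\end{lem}

\begin{proof}
Let $2\le k\le s$. Among the $t_k$ trees with $k$ edges, at most $4k^3t_{k-1}$ are non-injective. By \eqref{holder}, the number of those which use a given cell, with row $v$ and column $v'$, is at most
\[k\sum_{a+b=k-1}g_a(v)g_b(v')\le k^2t_{k-1}.\]
Since $t_{k-1}\le t_k/N$, the second assertion follows by choosing the trees one after the other.

For the first, consider a connected map of rank $\beta$ in $\cM(I)$. It has $m=\rho_I$ edges, and $|I|\le\beta+1$. It can be rebuilt from a rooted spanning tree by inserting $\beta$ edges, each in at most $s^2$ ways, and then labelling the edges, in at most $s^{|I|}$ ways. The cells of the inserted edges are determined by their endpoints. So there are at most
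\begin{equation}\label{span}
s^{|I|+2\beta}\,t_{m-\beta}
\end{equation}
such maps. By Lemma~\ref{moments}, $t_{m-\beta}\le N^{-\beta}t_m$ and $t_m\le s^{C(|I|-1)}T(I)$. For $\beta\ge1$ the bound \eqref{span} is thus at most $\eta^\beta T(I)$.

Summing over $\beta$, we see that $\cM(I)$ has at most $(1+\eta)T(I)$ connected maps if $|I|=1$, and at most $\eta^{|I|-1}T(I)$ otherwise. Summing over the set partitions of $J$ gives $|\cM(J)|\le(1+\eta)^r(1+r\eta)^rT(J)$, which is of the required form.
\end{proof}

\subsection{Rectangles}

A \emph{rectangle} is a set of four cells $Q=\{i,j\}\times\{c,d\}\subset\la$, where we always take $i<j$ and $c<d$. Its two rows and two columns are its vertices. We put
\[\Gamma_k(Q)=g_k(\text{row }i)+g_k(\text{column }c).\]
Thus $\Gamma_0(Q)=2$ and $\Gamma_1(Q)=\la_i+\la'_c$, and $g_k(v)\le\Gamma_k(Q)$ for each vertex $v$ of $Q$. By Lemma~\ref{moments} and log-convexity,
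\begin{equation}\label{Gamma}
\tfrac12\,\Gamma_1(Q)\,\Gamma_k(Q)\le\Gamma_{k+1}(Q)\le L\,\Gamma_k(Q).
\end{equation}
We call $Q$ \emph{large} if $\Gamma_1(Q)\ge N$. For $m\ge4$ we define
\[U_m=\sum_Q\Gamma_{m-4}(Q),\qquad U^*_m=\sum_{Q\ \mathrm{large}}\Gamma_{m-4}(Q),\]
and for $m<4$ we put $U_m=U_m^*=0$.

\begin{lem}\label{growth}
We have $U_{m-1}\le4U^*_m/N$.
\end{lem}

\begin{proof}
We may take $m\ge5$. By \eqref{Gamma} the large rectangles contribute at most $2U^*_m/N$ to $U_{m-1}$. Since $\la_1\la'_1\ge n$, we may assume by symmetry that $\la_1\ge N^2$. If $Q$ is not large, replace its row $i$ by the first row. The new rectangle $Q'$ is large, and
\[\Gamma_{m-5}(Q)\le\Gamma_{m-5}(Q')\le2\,\Gamma_{m-4}(Q')/N^2.\]
Each $Q'$ is obtained fewer than $N$ times, because $i<\la'_c<N$. So the remaining rectangles also contribute at most $2U^*_m/N$.
\end{proof}

\begin{lem}\label{cyclic}
Let $y_m$ be the number of cyclic trees with $m\le s$ edges, rooted at a row. Then $y_m\lesssim U_m$.
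\end{lem}

\begin{proof}
Consider first an injective cyclic tree. It has two distinct vertices with the same image. Choose two such vertices at minimal distance, and glue them at a corner of each. The resulting graph has one circuit, which is sent isomorphically onto a circuit of $G$.

Let $i$ be the first row of $\la$ lying on this circuit, let $c<d$ be the two columns next to it on the circuit, and let $j$ be the other row next to $d$. Then $Q=\{i,j\}\times\{c,d\}$ is a rectangle. Delete from the circuit the edges $(i,c)$, $(i,d)$, $(j,d)$ and the edge which follows them. Four trees remain, rooted at the four vertices of $Q$, with $m-4$ edges in all. By \eqref{holder} there are at most $m^3\,\Gamma_{m-4}(Q)$ such quadruples.

The original tree is recovered by specifying a bounded number of corners: those which receive the deleted edges, those at which the glued vertex is split, and the root. Hence there are at most $s^CU_m$ injective cyclic trees.

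Folding preserves the image, so Lemma~\ref{fold} yields $y_m\le s^CU_m+4s^3y_{m-1}$. We have $y_3=0$ and $U_{m-1}\le4U_m/N$. As $N\ge32s^3$, induction on $m$ gives $y_m\le2s^CU_m$ with the same constant $C$.
\end{proof}

\subsection{Bad maps}

A subset $I$ of $\{1,\ldots,r\}$ is \emph{admissible} if either $I=\{a\}$ with $\rho_a\ge4$, or $I=\{a,b\}$ with $a\ne b$ and $\rho_a,\rho_b\le3$. Every set $I$ with $\rho_I\ge4$ contains an admissible subset. We put
\[W=\max_{I\ \mathrm{admissible}}U^*_{\rho_I}\,T(I^c),\]
with $W=0$ if no set is admissible.

\begin{theorem}\label{bad}
We have $\mathcal{B}\le\eta W$.
\end{theorem}

\begin{proof}
Consider a bad map of rank $\beta$ in $\cM(I)$, with $m=\rho_I$ edges. Since $m\ge5$, the set $I$ contains an admissible set $I_0$. Put $b=\max(1,\beta-1)$, so that $|I|\le\beta+1\le3b$.

Choose a spanning tree. If $\beta\ge1$, keep also one of the other edges, as a leaf attached to its black endpoint. This can be done so that the resulting tree is cyclic. Indeed, if the spanning tree is not already cyclic, some edge has its cell outside the image of that tree, and this cell closes a circuit. If $\beta\ge2$ we now have a cyclic tree with $m-b$ edges. If $\beta\le1$ the tree has all $m$ edges, hence is not injective, and folding gives again a cyclic tree with $m-b$ edges.

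Reversing these operations as in \eqref{span}, and applying Lemmas~\ref{growth} and~\ref{cyclic}, we bound the number of bad maps of rank $\beta$ in $\cM(I)$ by
\[s^{|I|+2\beta+C}\,y_{m-b}\le\eta^b\,U^*_m.\]
By \eqref{Gamma} and Lemma~\ref{moments},
\[U^*_m\le L^{m-\rho_{I_0}}\,U^*_{\rho_{I_0}}\le s^{C|I|}\,U^*_{\rho_{I_0}}\,T(I\setminus I_0).\]
By Lemma~\ref{forests} the other components of a map in $\cM$ can be chosen in at most $2T(I^c)$ ways. So the maps having a bad component with given $I$ and $\beta$ number at most $\eta^bW$. For each $b\ge1$ there are at most three values of $\beta$ and at most $s^{3b}$ sets $I$. Summation over $b$ ends the proof.
\end{proof}

\section{One non-unary cycle}

We now construct the cancelling terms required by Theorem~\ref{criterion}. A \emph{couple} in $\cM(I)$ consists of two injective maps with equal weights and opposite signs. A family of couples is \emph{spread} if each map occurs in it at most $s^C$ times. Below we describe maps without labels; any labelling which makes their faces the prescribed cycles of $\pi$ may be used.

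A cycle of length at least $4$ carries enough couples by itself.

\begin{theorem}\label{one}
If $\rho_a=k\ge4$, then $\cM(\{a\})$ contains a spread family of at least $U^*_k/4$ couples.
\end{theorem}

\begin{proof}
Let $Q=\{i,j\}\times\{c,d\}$ be large. Let $v$ be row $i$ or column $c$, chosen so that $g_{k-4}(v)\ge\Gamma_{k-4}(Q)/2$. We claim that at least $\Gamma_{k-4}(Q)/4$ of the trees with $k-4$ edges rooted at $v$ are injective and avoid the cells of $Q$.

This is clear for $k=4$. For $k\ge5$, the non-injective trees number $\lesssim\Gamma_{k-5}(Q)$ by Lemma~\ref{fold}. If a tree uses a cell of $Q$, deleting the corresponding edge leaves two trees rooted at vertices of $Q$, with $k-5$ edges in all. By \eqref{holder} such trees also number $\lesssim\Gamma_{k-5}(Q)$. The claim follows, since $\Gamma_{k-5}(Q)\le2\Gamma_{k-4}(Q)/N$.

Take the path with edges $(i,c)$, $(j,c)$, $(j,d)$. Graft one of the trees just counted at the vertex of the path lying over $v$, in the corner following the edge $(i,c)$. Then add a leaf with cell $(i,d)$, either at the black end of the path or at its white end. We obtain two injective trees $M$ and $M'$ with $k$ edges. Their numbers of white vertices differ by one, so their signs are opposite.

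For each $l$ the maps $M_l$ and $M'_l$ are forests, whose faces are their components. These components have the same sets of cells in both maps. Indeed for $l>i$ the new leaf is absent, while for $l\le i$ the whole path is present. Hence $w(M)=w(M')$.

Either map determines $Q$ and the grafted tree once the four edges of $Q$ are marked. The family is therefore spread.
\end{proof}

For example, take $\la=(2,2)$ and $\mu=(4)$. The four elements of $X^\la_\mu$, weighted by $w$, contribute
\[\al+\al^2-\al^2-\al^2=\al-\al^2=\theta^{(2,2)}_{(4)},\]
and the cancellation is the one described above.

\section{Two non-unary cycles}

A cycle of length $2$ or $3$ is too short to go around a rectangle, but two such cycles can share one.

\begin{theorem}\label{two}
If $I=\{a,b\}$ with $a\ne b$ and $\rho_a,\rho_b\le3$, then $\cM(I)$ contains a spread family of at least $U^*_{\rho_I}/32$ couples.
\end{theorem}

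\begin{proof}
Put $p=\rho_I-4\in\{0,1,2\}$. We first show that
\begin{equation}\label{short}
U^*_{p+4}\le2\sum_{Q\ \mathrm{large}}\Gamma_1(Q)^p.
\end{equation}
Only the case $p=2$ needs an argument. We have
\[g_2(\text{row }i)=\la_i^2+\sum_{c'\le\la_i}\la'_{c'}\le\la_i^2+\la_i\la'_c+\sum_{c'<c}\la'_{c'}.\]
Replacing column $c$ by $c'<c$ turns a large rectangle $Q$ into a large rectangle $Q'$, and each $Q'$ arises at most $\la_i$ times. As $\la_i\la'_{c'}\le\Gamma_1(Q')^2/4$, the last terms add up, over all large $Q$, to at most $\frac14\sum_{Q\ \mathrm{large}}\Gamma_1(Q)^2$. Adding the symmetric estimate for columns gives \eqref{short}.

Now fix a large rectangle $Q$. Let $v$ be row $i$ if $\la_i\ge\la'_c$, and column $c$ otherwise. Choose a sequence of $p$ distinct cells of $v$ outside $Q$; there are at least $(\Gamma_1(Q)/4)^p$ choices. Let $e$ be the first remaining cell of $v$ outside $Q$.

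Let $M$ be the map formed by the circuit $Q$. Its two faces are the diagonals of $Q$. Let $M'$ be the forest made of the two paths
\[\begin{array}{ll}
\{(i,c),(j,c)\}\ \text{ and }\ \{(i,d),e\}&\quad\text{if $v$ is row $i$},\\[2pt]
\{(i,c),(i,d)\}\ \text{ and }\ \{(j,c),e\}&\quad\text{if $v$ is column $c$}.
\end{array}\]
In both maps each face has length $2$, and has a corner at a vertex lying over $v$. Attach the $p$ chosen cells as leaves in these corners, one in each face which must have length $3$. We keep the names $M$ and $M'$ for the resulting injective maps.

The components of $M'$ are embedded trees. For $M$ we have $\varphi_i=2$ and $\varphi_j=1$, and any other row contains at most one edge. The weights and signs are therefore as follows:
\[\begin{array}{c|ccc}
v&\ w(M)=w(M')\ &\ \ep(M)\ &\ \ep(M')\\ \hline
\text{row }i&p+1&1&-1\\
\text{column }c&1&(-1)^p&(-1)^{p+1}
\end{array}\]
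Thus $M$ and $M'$ form a couple. Each of them contains the chosen cells and at least three cells of $Q$, so it determines all choices up to a bounded ambiguity. We conclude by \eqref{short}.
\end{proof}

\section{The general case}

For a permutation $\sigma$, let $|\sigma|$ be the number of points minus the number of cycles. For a polynomial in $\al$, let $\|\cdot\|$ be the sum of the absolute values of its coefficients.

\begin{theorem}\label{main}
There is an absolute constant $K$ with the following property. Let $\la$ be any partition of $n$, and $\mu=(\rho,1^{n-|\rho|})$, where $\rho$ has no part $1$ and $|\rho|^K\le n$. Then there is a function $f:X^\la_\mu\to\mathsf{N}$ such that
\[\theta^\la_\mu=\sum_{(\sigma,\tau)\in X^\la_\mu}\sgn(\tau)\,\al^{f(\sigma,\tau)}.\]
It can be chosen so that $f(\sigma,\tau)=|\sigma|$ for all but a proportion at most $n^{-1/5}$ of the pairs. Moreover
\[\big(1-2n^{-1/5}\big)\,|X^\la_\mu|\le\|\theta^\la_\mu\|\le|X^\la_\mu|.\]
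\end{theorem}

\begin{remark}
The constant $K$ is effective. We have not tried to make it small.
\end{remark}

\begin{proof}
We first check that $\mathcal{B}\le\mathcal{Y}$. If $W=0$ this follows from Theorem~\ref{bad}. Otherwise let $I$ be an admissible set with $W=U^*_{\rho_I}T(I^c)$. By Theorem~\ref{one} or Theorem~\ref{two}, $\cM(I)$ contains a spread family of at least $U^*_{\rho_I}/32$ couples.

The two maps of a couple use at most $2s$ cells. By Lemma~\ref{forests}, at least $T(I^c)/2$ injective maps in $\cM(I^c)$ avoid these cells. Adjoining the same one to both members gives a couple in $\cM$, because the weight is additive and the sign is multiplicative. We obtain a spread family of at least $W/64$ couples in $\cM$.

If $q_j$ of these couples have weight $j$, both $a_j^+$ and $a_j^-$ are at least $s^{-C}q_j$. Hence $W\lesssim\mathcal{Y}$. Together with Theorem~\ref{bad} this gives $\mathcal{B}\le\eta\mathcal{Y}\le\mathcal{Y}$, and Theorem~\ref{criterion} provides $f$.

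Next put $T=T(\{1,\ldots,r\})$. Deleting the edge $(i,d)$ from a rectangle, and grafting a tree at row $i$ or at column $c$, shows that $U_k\le2t_{k-1}$. By Lemmas~\ref{moments} and~\ref{cyclic} it follows that $y_k\le\eta t_k$. With Lemma~\ref{forests} we conclude that all but $\eta T$ maps of $\cM$ are injective forests of embedded trees, and that $z_\rho|X^\la_\mu|\ge T/2$. In particular $\mathcal{B}\le\eta T$.

Therefore all but a proportion $\eta$ of the elements of $X^\la_\mu$ come from such forests and satisfy $f=w=|\sigma|$. For $K$ large we have $\eta\le n^{-1/5}$.

For these elements $|\sigma|+|\tau|=s-r$, so that $\sgn(\tau)=(-1)^{s-r-f(\sigma,\tau)}$. Their contributions to \eqref{H} cannot cancel each other, which gives the lower bound for $\|\theta^\la_\mu\|$. The upper bound is immediate from \eqref{H}.
\end{proof}

\section{Final remark}

Theorems~\ref{formula} and~\ref{criterion} hold for all $\la$ and $\mu$. The hypothesis on the support enters only from Section~5 on, where it ensures that a repeated cell is a rare event. When $|\rho|$ is comparable to $n$, a typical map has many repeated cells, and the failures of the involution can no longer be treated one at a time. A proof of the whole conjecture along these lines would have to exploit cancellations among the bad maps themselves. We leave this problem open.

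\end{document}
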